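\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{{\rm tr}}
\newcommand{\rk}{{\rm rank}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{On small orthonormal systems satisfying\\ the non-commutative Khintchine inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $n$ orthonormal functions with values $\pm1$, on a set of only $n^{1+o(1)}$ points, that satisfy the non-commutative Khintchine inequalities in $L_p$ for all $0<p\le 2$. The constants depend neither on $n$ nor on the size of the matrix coefficients. The fourth moment method needs about $n^2$ points. In particular, the operator space $R_n+C_n$ embeds with bounded complete distortion in $\ell_1^N$ for some $N=n^{1+o(1)}$. Up to the $o(1)$, this is the operator space form of the theorem of Figiel, Lindenstrauss and Milman and of Kashin on Euclidean subspaces of $\ell_1^N$. We also go below $n^2$ points for $2<p<8-4\sqrt2$, with an exponent that tends to $1$ as $p\to2$. The argument includes a short proof of the Pisier--Ricard inequalities for $0<p<1$.
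\end{abstract}

Sidon sets and Rudin's $\Lambda(p)$-sets \cite{Ru} are sets of characters that imitate independent random signs. Bourgain and Lewko \cite{BoLe} and Pisier \cite{Pi} discovered that much of the theory of Sidon sets remains true for uniformly bounded orthonormal systems, and \cite{Pi} carries this over to matrices. Those papers concern subGaussian systems, that is, the behaviour of the $L_p$-norms as $p\to\infty$. Here we look at uniformly bounded systems with matrix coefficients at the other end of Rudin's scale, where $p$ is below $2$ or slightly above it. There the basic question is how small the underlying probability space can be.

Let $T$ be a finite set with its uniform probability, and let $\E$ denote the mean over $T$. For $f:T\to M_d$ we put $\|f\|_p=(\E\,\tr|f|^p)^{1/p}$. For a constant $f$ this is the Schatten norm. For a sequence $x=(x_1,\dots,x_n)$ in $M_d$ let
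$$\|x\|_{R_p}=\|(\sum x_kx_k^*)^{1/2}\|_p,\qquad \|x\|_{C_p}=\|(\sum x_k^*x_k)^{1/2}\|_p,$$
and
$$\tn{x}_p=\begin{cases}\max\{\|x\|_{R_p},\|x\|_{C_p}\}&\text{if }p\ge2,\\ \inf\{\|y\|_{R_p}+\|z\|_{C_p}\mid x=y+z\}&\text{if }0<p<2.\end{cases}$$
We say that a real orthonormal system $(\varphi_k)_{k\le n}$ on $T$ satisfies $(K_p)$ with constant $C$ if, for every $d$ and every such $x$,
\begin{equation}\tag{$K_p$}
C^{-1}\tn{x}_p\le \|\sum \varphi_kx_k\|_p\le C\,\tn{x}_p .
\end{equation}
Independent signs, which live on $2^n$ points, satisfy $(K_p)$ with a constant depending only on $p$. This is due to Lust-Piquard \cite{LP} for $1<p<\infty$, to Lust-Piquard and Pisier \cite{LPP} for $p=1$, and to Pisier and Ricard \cite{PR} for $0<p<1$.

For scalar coefficients ($d=1$) the least possible size $N=|T|$ has long been known. It is of order $n$ for $p\le2$, by \cite{FLM} and \cite{Ka} (see \cite{Sc} for systems of signs). It is of order $n^{p/2}$ for $p>2$, and Bourgain \cite{Bo} showed that this size is attained by characters. See \cite{Ta} and, very recently, \cite{BIK} for other proofs of his theorem. All these proofs choose the system at random and control all coefficients at once by a net or by chaining. They give nothing when $d$ is unbounded.

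With matrix coefficients, the available method is to compute an even moment. Four-wise independent signs, and more generally the $Z(2)$-sets of Harcharras \cite{Ha}, satisfy $(K_p)$ for $p\le4$; see \cite{HM,NRV} for the case $p=1$ and its uses. Such systems need at least $cn^2$ points. As far as we know, no smaller exponent was known, even for $p=1$. The same square root barrier appears in the problem of finding $\Lambda(p)_{cb}$-sets when $p$ is not an even integer (see \cite{Ha,PX}). A related difficulty arises for quantum-to-classical extractors with a short seed \cite{BFW}.

Our main result, Theorem \ref{t1}, lowers the exponent from $2$ to the optimal value $1$ for all $0<p\le2$. Theorem \ref{t2} passes the barrier for $p$ in an interval to the right of $2$. Three things are \emph{not} proved here. We do not reach $N=O(n)$. For $p>2$ our exponent is larger than $p/2$. And our systems, although $\pm1$-valued, are not sets of characters, so the problem of $\Lambda(p)_{cb}$-sets is not settled (see Remark \ref{char}).

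In \S\ref{s1} we state the theorems and reduce $(K_p)$, for all $p\le2$ at once, to a single tail estimate. In \S\ref{s2} we find large sets of characters that satisfy this estimate at a height which is unbounded but grows slowly. These sets consist of polynomials that agree with a given function at many points. In coding theory they serve as obstructions to list decoding \cite{JH,DMS,BKR,WZ}. In \S\ref{s3} we bring the height down to a constant by adding two short random parameters. The plan of spreading a vector first and applying four-wise independent signs to small blocks afterwards is borrowed from Indyk's explicit scalar embedding \cite{In} (see also \cite{GLR,FHS}).

\section{Khintchine systems}\label{s1}

\begin{thm}\label{t1}
There is a numerical constant $C$ such that for every $n\ge3$ there is an orthonormal system of $n$ functions with values $\pm1$, on a set of
$$N\le n\exp\big(C\sqrt{\log n\,\log\log n}\,\big)$$
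points, that satisfies $(K_p)$ for every $0<p\le2$ with a constant depending only on $p$.
\end{thm}

\begin{thm}\label{t2}
Let $2<p_1<4$ and $\gamma=(p_1/(4-p_1))^2$. For every $n\ge3$ there is an orthonormal system of $n$ functions with values $\pm1$, on a set of
$$N\le n^{\gamma}\exp\big(C(p_1)\sqrt{\log n}\,\big)$$
points, that satisfies $(K_p)$ for every $0<p\le p_1$ with a constant depending only on $p$ and $p_1$.
\end{thm}

Both proofs are completed at the end of \S\ref{s3}.

\begin{rem}[On the exponents]
We have $\gamma<2$ exactly when $p_1<8-4\sqrt2$, and $\gamma-1\sim2(p_1-2)$ as $p_1\to2$. This is the right order of magnitude. Indeed, fix $t_0\in T$ and let $f=\sum\varphi_k(t_0)\varphi_k$. Then $\|f\|_2=n^{1/2}$ and $\|f\|_p\ge nN^{-1/p}$, so $(K_p)$ forces $N\ge cn^{p/2}$ when $p>2$. For $p\le 2$ orthonormality already forces $N\ge n$.
\end{rem}

By \cite{Pi2}, $(K_1)$ means that the span of $(\varphi_k)$ in $L_1(T)=\ell_1^N$ is completely isomorphic to $R_n+C_n$. The dual statement is that $R_n\cap C_n$ is completely isomorphic to a quotient of $\ell_\infty^N$. Explicitly:

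\begin{cor}
Let $(\varphi_k)$ be the system of Theorem \ref{t1}. For any $d$ and any $b_1,\dots,b_n\in M_d$ with $\sum b_kb_k^*\le I$ and $\sum b_k^*b_k\le I$, there is $F:T\to M_d$ such that $\E(\varphi_kF)=b_k$ for all $k$ and $\max_T\|F\|\le C$, where $C$ is numerical.
\end{cor}

\begin{proof}
We have $|\sum\tr(b_kx_k)|\le\tn{x}_1\le C\|\sum\varphi_kx_k\|_1$. By Hahn--Banach, the linear form $\sum\varphi_kx_k\mapsto\sum\tr(b_kx_k)$ extends with norm at most $C$ to all $M_d$-valued functions on $T$. The extension is of the form $f\mapsto\E\,\tr(Ff)$.
\end{proof}

\begin{rem}[Standard reductions]\label{sa}
Write $f=\sum\varphi_kx_k$. The function $a\mapsto\tr\,a^{p/2}$ on positive matrices is concave for $p\le2$ and convex for $p\ge2$. Hence every orthonormal system satisfies the right half of $(K_p)$ when $p\le2$, and the left half when $p\ge2$.

For the other half we may assume that the $x_k$ are self-adjoint. To see this, put $\tilde x_k=\left(\begin{smallmatrix}0&x_k\\ x_k^*&0\end{smallmatrix}\right)$. The singular values of $\sum\varphi_k\tilde x_k$ are those of $f$, each taken twice, and $\sum\tilde x_k^2=(\sum x_kx_k^*)\oplus(\sum x_k^*x_k)$. Thus $\tn{\tilde x}_p\le2^{1/p}\tn{x}_p$ for $p\ge2$. For $p<2$ we have $\tn{x}_p\le\tn{\tilde x}_p$, by taking the upper right corners in a decomposition of $\tilde x$.
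\end{rem}

\noindent{\bf Notation.} If $f$ takes self-adjoint values we put $s(f)=(\E f^2)^{1/2}\in M_d$. For $f=\sum\varphi_kx_k$ this equals $(\sum x_k^2)^{1/2}$. We write $\cN(a,t)$ for the number of singular values of a matrix $a$ that exceed $t$. Recall that
\begin{equation}\label{dist}
\tr|a|^p=\int_0^\infty pt^{p-1}\cN(a,t)\,dt .
\end{equation}
By the min-max principle, $\cN(a+b,t)\le\cN(a,t)+\rk\,b$, and $\cN(PaQ,t)\le\cN(a,t)$ for any projections $P,Q$.

\begin{dfn}
A real orthonormal system $(\varphi_k)$ is \emph{$C$-flat} if every sum $f=\sum\varphi_kx_k$ with self-adjoint coefficients of any size and with $s(f)\le I$ satisfies
$$\E\,\tr\big(f^21_{\{|f|>C\}}\big)\le\tfrac12\|f\|_2^2 .$$
\end{dfn}

\begin{pro}\label{flat}
A $C$-flat system satisfies $(K_p)$ for every $0<p\le2$, with a constant depending only on $p$ and $C$.
\end{pro}

\begin{proof}
By Remark \ref{sa} it suffices to bound $\tn{x}_p$ by $\|f\|_p$, where $p<2$, the $x_k$ are self-adjoint and $f=\sum\varphi_kx_k$. We peel off spectral subspaces, in the manner of Cuculescu \cite{Cu}.

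Choose an integer $i_0$ with $\sum x_k^2\le4^{i_0}I$, and let $P_{i_0}=I$. Suppose that $P_i$ is a projection such that
$$a_i:=\sum\nolimits_k(P_ix_kP_i)^2\le4^iP_i .$$
Let $e_i\le P_i$ be the spectral projection of $a_i$ for the interval $(4^{i-1},4^i]$, and let $P_{i-1}=P_i-e_i$. Then $a_{i-1}\le P_{i-1}a_iP_{i-1}\le4^{i-1}P_{i-1}$, so the construction continues for all $i\le i_0$. Only finitely many $e_i$ are non-zero, and the limit $P$ of the $P_i$ satisfies $Px_kP=0$ for all $k$. Put $r_i=\rk\,e_i$.

By telescoping, $x_k=y_k+z_k$ with
$$y_k=\sum\nolimits_ie_ix_kP_i,\qquad z_k=\sum\nolimits_iP_{i-1}x_ke_i .$$
Let $A$ be either $\sum y_ky_k^*$ or $\sum z_k^*z_k$. Then $AP=0$. For a unit vector $v$ in the range of $e_i$ we have $\langle Av,v\rangle\le\langle a_iv,v\rangle\le4^i$, and hence $\langle A^{p/2}v,v\rangle\le2^{ip}$ by Jensen's inequality. Summing over an orthonormal basis adapted to $P$ and the $e_i$, we find
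\begin{equation}\label{up}
\tn{x}_p\le2\big(\sum\nolimits_i2^{ip}r_i\big)^{1/p}.
\end{equation}

Now fix $i$. Let $u_k=e_ix_kP_i$ and $f_i=\sum\varphi_ku_k=e_ifP_i$. We have
$$4^{i-1}e_i\le\sum u_ku_k^*\le4^ie_i,\qquad\sum u_k^*u_k\le a_i\le4^iI .$$
Apply flatness to the coefficients $2^{-i}\tilde u_k$. It shows that the squares of those singular values of $f_i$ that are at most $C2^i$ have a mean sum of at least $\frac12\|f_i\|_2^2\ge4^ir_i/8$. Since $\rk\,f_i\le r_i$, the singular values that are at most $2^{i-2}$ contribute at most $4^ir_i/16$ to this sum. Therefore
$$\E\,\cN(f,2^{i-2})\ge\E\,\cN(f_i,2^{i-2})\ge r_i/(16C^2).$$
We use this on the interval $2^{i-3}<t\le2^{i-2}$ in \eqref{dist} and add over $i$:
$$\|f\|_p^p\ge\frac{2^p-1}{16C^2\,8^p}\sum\nolimits_i2^{ip}r_i .$$
Together with \eqref{up} this completes the proof.
\end{proof}

\begin{lem}\label{down}
Let $p_1>2$. Assume that $\|f\|_{p_1}^{p_1}\le B\|s(f)\|_{p_1}^{p_1}$ for all sums $f=\sum\varphi_kx_k$ with self-adjoint coefficients. Then $(\varphi_k)$ is $(2B)^{1/(p_1-2)}$-flat, and for $2\le p<p_1$ all such sums satisfy
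$$\|f\|_p^p\le\Big(2+\frac{Bp}{p_1-p}\Big)\|s(f)\|_p^p .$$
Consequently $(K_p)$ holds for all $0<p\le p_1$, with a constant depending only on $p$, $p_1$ and $B$.
\end{lem}

\begin{proof}
Write $s=s(f)$. If $s\le I$, then
$$\E\,\tr(f^21_{\{|f|>C\}})\le C^{2-p_1}B\,\tr\,s^{p_1}\le C^{2-p_1}B\|f\|_2^2,$$
which gives the first assertion.

For general $f$ and $t>0$, let $e=1_{[0,t]}(s)$. Then $\rk(f-efe)\le2\cN(s,t)$ and $s(efe)^2\le s^2e$. Hence
$$\E\,\cN(f,t)\le2\cN(s,t)+\E\,\cN(efe,t)\le2\cN(s,t)+Bt^{-p_1}\tr\big(s^{p_1}1_{[0,t]}(s)\big).$$
Inserting this in \eqref{dist} gives the second assertion. The last one follows from Proposition \ref{flat} and Remark \ref{sa}.
\end{proof}

\begin{rem}
Independent signs satisfy the hypothesis of Lemma \ref{down} with $p_1=4$ and $B=3$, by the computation in Lemma \ref{four} below. So the preceding two proofs also give the inequalities of \cite{LPP} and \cite{PR}. For $p=1$, a truncation argument based on the fourth moment is due to Haagerup and Musat \cite{HM}. Estimates on the distribution of singular values were obtained in another way by Cadilhac \cite{Ca}.
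\end{rem}

\section{Systems of characters}\label{s2}

We use the following elementary comparison.

\begin{lem}\label{eig}
Let $b,c\in M_d$ be self-adjoint, and let $t\ge0$. Assume that $|\langle bv,v\rangle|\le t+|\langle cv,v\rangle|$ for all unit vectors $v$. Then
$$\tr\big(b^21_{\{|b|>2t\}}\big)\le4\,\tr\,c^2 .$$
If $t=0$, then $\tr|b|^p\le\tr|c|^p$ for all $p\ge1$.
\end{lem}

\begin{proof}
Let $(v_l)$ be an orthonormal basis of eigenvectors of $b$, with eigenvalues $(\beta_l)$. If $|\beta_l|>2t$, then $|\beta_l|\le2|\langle cv_l,v_l\rangle|$. If $t=0$, then $|\beta_l|\le|\langle cv_l,v_l\rangle|$. In both cases we conclude from $\sum_l|\langle cv_l,v_l\rangle|^p\le\tr|c|^p$.
\end{proof}

Let $\K$ be the field with $q=2^e$ elements, and let $\psi:\K\to\{-1,1\}$ be a non-trivial additive character. Let $V$ be an additive group of functions from $\K$ to $\K$, and let $G$ be its dual group. We write $\chi_\xi$ for the character of $G$ defined by $\xi\in V$. It takes the values $\pm1$. Given a function $r:\K\to\K$ and an integer $1\le a\le q$, put
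\begin{equation}\label{set}
E=\{\xi\in V\mid \xi(y)=r(y)\text{ for exactly $a$ values of }y\}.
\end{equation}

In the next proof, a function with spectrum in $E$ is reproduced by a signed average of its translates, while the same average without signs has a spectral gap. Comparing the two is a discrete form of the diamagnetic inequality. Since the comparison uses only positivity, the size of the matrices plays no role.

\begin{pro}\label{gap}
Assume that every non-zero element of $V$ has at most $z$ zeros. Let $f=\sum_{\xi\in E}\chi_\xi x_\xi$ with self-adjoint coefficients.
\begin{itemize}
\item[\rm(i)] If $s(f)\le I$, then $\E\,\tr\big(f^21_{\{|f|>2q/a\}}\big)\le4(z/a)^2\|f\|_2^2$.
\item[\rm(ii)] If $2\le p<\infty$ and $4(z/q)^{2/p}\le a/q$, then $\|f\|_p\le(2q/a)\|s(f)\|_p$.
\end{itemize}
\end{pro}

\begin{proof}
For $u,y\in\K$ let $g_{u,y}\in G$ be the element such that $\chi_\xi(g_{u,y})=\psi(u\xi(y))$ for all $\xi\in V$. Averaging first in $u$, we obtain
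$$\E_{u,y}\,\psi(ur(y))\chi_\xi(g_{u,y})=q^{-1}|\{y\mid\xi(y)=r(y)\}| .$$
This equals $a/q$ on $E$. Hence, for all $\omega\in G$,
\begin{equation}\label{rep}
(a/q)f(\omega)=\E_{u,y}\,\psi(ur(y))f(\omega+g_{u,y}).
\end{equation}

Let $MF(\omega)=\E_{u,y}F(\omega+g_{u,y})$. The same computation with $r=0$ shows that $M$ multiplies $\chi_\xi$ by a number in $[0,z/q]$ when $\xi\ne0$. Thus, on matrix valued functions, $M-\E$ has norm at most $z/q$ for $\|\cdot\|_2$ and at most $2$ for $\|\cdot\|_\infty$. Put $h=(M-\E)|f|$. By complex interpolation between the non-commutative $L_p$-spaces (see \cite{PX}),
\begin{equation}\label{h}
\|h\|_2\le(z/q)\|f\|_2,\qquad\|h\|_p\le2(z/q)^{2/p}\|f\|_p .
\end{equation}

We have $\pm f\le|f|$. We also have $\E|f|\le s(f)$, because $(\E|f|)^2\le\E f^2$ and the square root is operator monotone. So \eqref{rep} yields the pointwise operator inequality
$$\pm(a/q)f\le M|f|\le s(f)+h .$$
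If $s(f)\le I$, we apply Lemma \ref{eig} with $b=(a/q)f$, $c=h$ and $t=1$, and then \eqref{h} gives (i). For (ii) we apply it with $c=s(f)+h$ and $t=0$. We get
$$(a/q)\|f\|_p\le\|s(f)\|_p+\|h\|_p\le\|s(f)\|_p+(a/2q)\|f\|_p ,$$
and (ii) follows.
\end{proof}

We need two choices of $V$ for which $E$ can be large while $a$ is much greater than $z$. They are the Reed--Solomon codes and the Delsarte--Gabidulin codes \cite{De,Ga}. The averaging argument below is standard in list decoding (cf.\ \cite{JH,DMS,BKR,WZ}).

\begin{lem}\label{ex}
{\rm(i)} Let $1\le k\le a\le q$, and let $V$ be the space of polynomials of degree less than $k$. Then $|V|=q^k$, one can take $z=k$, and for some $r$ the set \eqref{set} satisfies
$$|E|\ge\tfrac14a^{-a}|V| .$$
{\rm(ii)} Let $1\le j\le e$, $0\le c\le e$ and $a=2^c$. Let $V$ be the space of polynomials $\sum_{0\le i<j}\alpha_iy^{2^i}$ with $\alpha_i\in\K$. Then $|V|=q^j$, one can take $z=2^j$, and for some $r$ we have
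$$|E|\ge\tfrac142^{-c^2}|V| .$$
\end{lem}

\begin{proof}
The statements on $|V|$ and $z$ follow from the degrees, which are less than $q$. It suffices to bound from below the probability that a fixed $\xi$ belongs to $E$ when $r$ is random.

In (i) let $r$ be a uniformly random function. The probability is
$$\binom qa q^{-a}(1-1/q)^{q-a}\ge\tfrac14a^{-a}.$$

In (ii) let $r$ be a uniformly random $\F_2$-linear map on $\K$. Then so is $\xi+r$, and $\xi\in E$ means that the kernel of $\xi+r$ has dimension $c$. There are at least $2^{c(e-c)}$ subspaces of dimension $c$. Each of them is the kernel of
$$\prod\nolimits_{0\le i<e-c}(2^e-2^i)\ge\tfrac142^{e(e-c)}$$
linear maps, out of $2^{e^2}$. So the probability is at least $\frac142^{-c^2}$.
\end{proof}

\section{Twisted systems}\label{s3}

Let $\LL$ be the field with $2^m$ elements. We again denote by $\psi$ a non-trivial additive character, now of $\LL$. For $v\in\LL$ define a function on $\LL^2$ by $\psi_v(t',t)=\psi(t'v+tv^3)$. These functions are orthonormal. The next estimate is classical (cf.\ \cite{Ha,HM}).

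\begin{lem}\label{four}
For self-adjoint $b_v\in M_d$ and $2\le p\le4$,
$$\E\,\tr|\sum\psi_vb_v|^p\le B_p\,\tr(\sum b_v^2)^{p/2},$$
where $B_4=3$ and $B_p=2+3p/(4-p)$ for $p<4$.
\end{lem}

\begin{proof}
If $v_1+v_2+v_3+v_4=0$, then $\sum v_i^3=(v_1+v_2)(v_1+v_3)(v_2+v_3)$. So the mean of $\psi_{v_1}\psi_{v_2}\psi_{v_3}\psi_{v_4}$ is $1$ if the $v_i$ are equal in pairs, and $0$ otherwise. It follows that
$$\E\,\tr(\sum\psi_vb_v)^4=2\sum_{v,v'}\tr(b_v^2b_{v'}^2)+\sum_{v,v'}\tr(b_vb_{v'}b_vb_{v'})-2\sum_v\tr\,b_v^4 .$$
By Cauchy--Schwarz, $|\tr(b_vb_{v'}b_vb_{v'})|\le\tr(b_v^2b_{v'}^2)$. This settles the case $p=4$, and Lemma \ref{down} gives the others.
\end{proof}

Let $V$ and $G$ be as in \S\ref{s2}, with $|V|=2^D$. Fix an $\F_2$-linear identification of $V$ with the polynomials over $\F_2$ of degree less than $D$. For $w\in\LL$ let $\pi_w:V\to\LL$ be evaluation at $w$ under this identification. The maps $\pi_w$ are additive, and
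\begin{equation}\label{eta}
\forall\xi\ne0\qquad2^{-m}|\{w\mid\pi_w\xi=0\}|\le\eta:=D2^{-m}.
\end{equation}
On the set $T=G\times\LL\times\LL$ we consider the functions
\begin{equation}\label{phi}
\varphi_\xi(\omega,w,t)=\chi_\xi(\omega)\,\psi\big(t(\pi_w\xi)^3\big)\qquad(\xi\in V).
\end{equation}
They are orthonormal and take the values $\pm1$. For $F=\sum_{\xi\in V}\chi_\xi x_\xi$ we put $JF=\sum_{\xi\in V}\varphi_\xi x_\xi$. The map $J$ is defined on all matrix valued functions on $G$. It preserves $\|\cdot\|_2$, self-adjointness and $s(\cdot)$.

\begin{pro}\label{tw}
For every self-adjoint $F:G\to M_d$ and every $2<p\le4$,
$$\|JF\|_p^2\le B_p^{2/p}\big(\|s(F)\|_p^2+2\eta^{1-2/p}\|F\|_p^2\big).$$
\end{pro}

\begin{proof}
Fix $w$, and write $F=\sum_vF_v$ with $F_v=\sum_{\pi_w\xi=v}\chi_\xi x_\xi$. For $t'\in\LL$ let $h_{t'}\in G$ be such that $\chi_\xi(h_{t'})=\psi(t'\pi_w\xi)$ for all $\xi$. Then
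$$JF(\omega+h_{t'},w,t)=\sum\nolimits_v\psi_v(t',t)F_v(\omega).$$
Let $Q_wH(\omega)=\E_{t'}H(\omega+h_{t'})$. This operator multiplies $\chi_\xi$ by $1$ if $\pi_w\xi=0$, and by $0$ otherwise. In particular $\sum_vF_v^2=Q_w(F^2)$. By translation invariance and Lemma \ref{four},
$$\E_{\omega,t}\,\tr|JF(\omega,w,t)|^p\le B_p\,\E_\omega\,\tr\big(Q_w(F^2)(\omega)\big)^{p/2}.$$

Now let $S$ be the operator that takes a function $H$ on $G$ to the function $(\omega,w)\mapsto Q_wH(\omega)-\E H$ on $G\times\LL$. Averaging the last inequality over $w$ gives
$$\|JF\|_p^2\le B_p^{2/p}\,\|s(F)^2+S(F^2)\|_{p/2}.$$
The norm of $S$ is at most $2$ for $\|\cdot\|_1$. By \eqref{eta} and Parseval's identity, it is at most $\eta^{1/2}$ for $\|\cdot\|_2$. By interpolation it is at most $2\eta^{1-2/p}$ for $\|\cdot\|_{p/2}$. The triangle inequality finishes the proof.
\end{proof}

Any subsystem of a system that satisfies $(K_p)$ satisfies it with the same constant. So in the two proofs below we may assume that $n$ is large, and it suffices to produce at least $n$ functions. Logarithms are taken to base $2$.

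\begin{proof}[Proof of Theorem \ref{t1}]
Let $e=\lceil\sqrt{\log n\log\log n}\,\rceil$ and $q=2^e$. Let $k$ be the least positive integer such that
$$q^k\ge4(16k)^{16k}n .$$
For large $n$ the integer $\lceil2e^{-1}\log n\rceil$ satisfies this inequality. Hence $k\log(16k)=O(e)$ and $16k\le q$. By the minimality of $k$,
$$q^k\le4q(16k)^{16k}n=n2^{O(e)}.$$
Take $V$ and $E$ from Lemma \ref{ex}(i) with $a=16k$. Then $|E|\ge n$ and $D=ek$. Let $m$ be the least integer such that $\eta=D2^{-m}\le q^{-2}$. Then $|T|=q^k4^m=n2^{O(e)}$, as required. By Proposition \ref{flat}, it remains to show that $(\varphi_\xi)_{\xi\in E}$ is $84$-flat.

Let $f=\sum_{\xi\in E}\chi_\xi x_\xi$ be self-adjoint with $s(f)\le I$, and let $F=f1_{\{|f|\le2q/a\}}$. Since $z/a=1/16$, Proposition \ref{gap}(i) gives
$$\|f-F\|_2\le\tfrac18\|f\|_2 .$$
We have $|F|\le qI$ and $s(F)^2\le s(f)^2\le I$. Hence $\|F\|_4^2\le q\|f\|_2$ and $\|s(F)\|_4^2\le\|f\|_2$. Proposition \ref{tw} with $p=4$ now yields $\|JF\|_4^2\le3\sqrt3\,\|f\|_2$.

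Let $H=JF\,1_{\{|JF|\le42\}}$. Then $\|JF-H\|_2\le\|JF\|_4^2/42\le\frac18\|f\|_2$, and so
$$\|Jf-H\|_2\le\tfrac14\|f\|_2 .$$
Finally, Lemma \ref{eig} with $b=Jf$, $c=Jf-H$ and $t=42$ shows that
$$\E\,\tr\big((Jf)^21_{\{|Jf|>84\}}\big)\le4\|Jf-H\|_2^2\le\tfrac14\|Jf\|_2^2 .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Here the implied constants may depend on $p_1$. Let $\theta=2/p_1$, so that $1/2<\theta<1$ and $\gamma=(2\theta-1)^{-2}$. For a large integer $e$ put
$$j=\Big\lceil\frac{1-\theta}\theta\,e\Big\rceil,\qquad c=\lceil e-\theta(e-j)\rceil+2=2(1-\theta)e+O(1).$$
Both numbers lie between $1$ and $e$. Take $V$ and $E$ from Lemma \ref{ex}(ii). Then
$$\log|V|=\frac{1-\theta}\theta\,e^2+O(e),\qquad\log|E|\ge ej-c^2-2=\frac{1-\theta}{\gamma\theta}\,e^2+O(e).$$
We can therefore choose $e=O(\sqrt{\log n})$ so that $|E|\ge n$ and $|V|\le n^\gamma2^{O(e)}$.

By the choice of $c$,
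$$4(z/q)^\theta=2^{2-\theta(e-j)}\le2^{c-e}=a/q .$$
So Proposition \ref{gap}(ii) gives $\|f\|_{p_1}\le2q\|s(f)\|_{p_1}$ for every self-adjoint $f=\sum_{\xi\in E}\chi_\xi x_\xi$. Let $m$ be the least integer such that $\eta^{1-\theta}\le q^{-2}$. Then $m=O(e)$, so $|T|\le n^\gamma2^{O(e)}$. By Proposition \ref{tw},
$$\|Jf\|_{p_1}^2\le9B_{p_1}^{\theta}\|s(Jf)\|_{p_1}^2 .$$
We conclude by applying Lemma \ref{down} to $(\varphi_\xi)_{\xi\in E}$.
\end{proof}

\begin{rem}[Returning to characters]\label{char}
For each fixed $w$ the functions \eqref{phi} are characters of the group $G\times\LL$, but they are not characters in the variable $w$. Without the twist, the last proof gives $n$ Walsh characters on a group of order $n^{\gamma+o(1)}$ that satisfy $(K_{p_1})$ with a constant $\exp O(\sqrt{\log n})$. We do not know whether characters on a group of order $n^{\beta}$, with $\beta<2$, can satisfy $(K_p)$ with a bounded constant for some $p\ne2$. Nor do we know whether $N=O(n)$ is possible in Theorem \ref{t1}, or whether $\gamma$ can be replaced by $p_1/2$ in Theorem \ref{t2}.
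\end{rem}

\end{document}
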